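\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}

\title[Stationary measures of non-reversible Ising dynamics]{On the stationary measures of non-reversible Ising dynamics in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Holley and Stroock proved that every stationary measure of a reversible finite-range spin system on $\Z^2$ with positive rates is a Gibbs measure, with no assumption of translation invariance. We show that reversibility cannot be weakened to stationarity of the Gibbs measures. We construct a nearest-neighbour Ising ferromagnet with bounded inhomogeneous couplings, and an attractive nearest-neighbour dynamics with uniformly positive rates, such that all Gibbs measures are stationary but some stationary measure is not Gibbs. The rates can be chosen within a factor arbitrarily close to one of reversible rates. The couplings come from a two-soliton solution of the Hirota--Miwa equation. The two solitons confine a wedge of the minus phase, which is stable under the dynamics and impossible in equilibrium.
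\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We consider spin-flip dynamics on $\{-1,+1\}^{\Z^2}$ in which the spin at $x$ flips at rate
\begin{equation}\label{eq:rates}
c^\lambda_x(\sigma)=\prod_{y\in\{x+e_1,\,x+e_2\}}\frac{1-\gamma_{xy}\sigma_x\sigma_y}{2}
+\lambda\prod_{y\in\{x-e_1,\,x-e_2\}}\frac{1-\gamma_{xy}\sigma_x\sigma_y}{2}.
\end{equation}
Here $\lambda\in[0,1]$, and $\gamma_{xy}=\tanh 2J_{xy}$ for positive nearest-neighbour couplings $J_{xy}=J_{yx}$. For constant couplings this is the \emph{directed Ising model} \cite{Kuensch,GB,GP}. It preserves the Ising measures for every $\lambda$, although it satisfies detailed balance only for $\lambda=1$.

We use these processes to address a general question. Suppose that a spin system with positive rates preserves a Gibbs measure. Are all its stationary measures Gibbs for the same interaction? The free energy method gives a positive answer in two classical situations. K\"unsch \cite{Kuensch} needs no reversibility, but assumes that the dynamics and the measures are translation invariant. Holley and Stroock \cite{HS} need no translation invariance, not even of the interaction, but assume reversibility and dimension at most two. Jahnel and K\"oppl \cite{JK} leave open whether the second argument extends to non-reversible systems, and Marcovici and Taati \cite{MT} ask whether a stationary Gibbs measure forces convergence to the set of Gibbs measures.

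We show that in two dimensions the two hypotheses cannot be dropped together. More precisely, we prove the following.
\begin{enumerate}[i.]
\item If the couplings satisfy one identity at each vertex and one at each face, then every Gibbs measure is stationary for \eqref{eq:rates}, and the case $\lambda=1$ is reversible.
\item For every $\lambda<1$ there are such couplings, bounded away from $0$ and $\infty$, for which \eqref{eq:rates} also has a stationary measure that is not Gibbs.
\item For the same couplings there is an initial configuration from which the law of the process stays away from the set of Gibbs measures at all times.
\end{enumerate}
Since $\lambda\leq c_x^\lambda/c_x^1\leq 1$, an arbitrarily small violation of detailed balance is enough to break the Holley--Stroock theorem, even when it preserves every Gibbs measure.

\subsection*{Organisation of the manuscript}
Section~\ref{sec:results} contains the precise statements and Section~\ref{sec:literature} compares them with earlier work. Section~\ref{sec:roadmap} reduces the main theorem to three propositions. The proofs occupy Sections~\ref{sec:stationarity}--\ref{sec:wedge}.

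\section{Setting and main results}\label{sec:results}

Let $\Omega=\{-1,+1\}^{\Z^2}$ and write sites as $x=(m,n)$. All couplings in this paper satisfy $0<\inf J\leq\sup J<\infty$. For a finite set $\Lambda$, let $\sigma^\Lambda$ be the configuration obtained by reversing the spins in $\Lambda$, and put $\sigma^x=\sigma^{\{x\}}$.

The rates \eqref{eq:rates} are attractive, bounded away from zero and at most $2$. The operator
\[
L_\lambda f(\sigma)=\sum_x c_x^\lambda(\sigma)\big(f(\sigma^x)-f(\sigma)\big)
\]
generates a Feller process $(\sigma(t))_{t\geq0}$, and the local functions form a core \cite[Chapter I]{Liggett}. We write $\PP_\omega$ and $\mathbb E_\omega$ for the process started from $\omega$, and $\mathscr S_\lambda(J)$ for its set of stationary measures.

Let $\mathscr G(J)$ be the set of Gibbs measures for the formal Hamiltonian $-\sum_{\{x,y\}}J_{xy}\sigma_x\sigma_y$. Throughout, ``Gibbs'' refers to this interaction. The DLR equations imply that, for $\mu\in\mathscr G(J)$, finite $\Lambda$ and local $f$,
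\begin{equation}\label{eq:dlr}
\mu[f(\sigma^\Lambda)]=\mu\big[f\,\e^{-2W_\Lambda}\big],
\qquad
W_\Lambda(\sigma):=\sum_{x\in\Lambda,\ y\notin\Lambda,\ y\sim x}J_{xy}\sigma_x\sigma_y .
\end{equation}

\subsection{Gibbs measures are stationary}

Write $J_i(x)=J_{x,x+e_i}$ and $\gamma_i(x)=\tanh 2J_i(x)$ for $i=1,2$.

\begin{assumption}[Balanced couplings]\label{ass:balanced}
For every $x\in\Z^2$,
\begin{align}
\cosh 2J_1(x)\,\cosh 2J_2(x)&=\cosh 2J_1(x-e_1)\,\cosh 2J_2(x-e_2),\label{eq:vertex}\\
\gamma_1(x)\,\gamma_2(x)&=\gamma_1(x+e_2)\,\gamma_2(x+e_1).\label{eq:face}
\end{align}
\end{assumption}

The first identity involves the four edges at a vertex, and the second the four edges of a face.

\begin{theorem}\label{thm:stationary}
Under Assumption~\ref{ass:balanced}, we have $\mathscr G(J)\subseteq\mathscr S_\lambda(J)$ for every $\lambda\in[0,1]$. For $\lambda=1$ every Gibbs measure is reversible.
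\end{theorem}

In particular, the theorem of Holley and Stroock gives $\mathscr S_1(J)=\mathscr G(J)$ for all balanced couplings.

\subsection{Stationary measures need not be Gibbs}

Define the \emph{wedge configuration} $\omega$ by
\[
\omega_{(m,n)}=\begin{cases}-1&\text{if }3n\leq m<4n,\\ +1&\text{otherwise.}\end{cases}
\]

\begin{theorem}[A non-Gibbs stationary measure]\label{thm:main}
There are an absolute constant $C$ and, for all large $\beta$, balanced couplings $J=J^\beta$ with
\[
|J_{xy}-\beta|\leq C\log\beta\quad\text{for every edge }\{x,y\},
\]
such that the following holds. For every $\lambda\in[0,1)$, every $\eta\in(0,1/8]$ and all $\beta\geq\beta_0(\lambda,\eta)$:
\begin{enumerate}[i.]
\item We have $\mathscr G(J)\subsetneq\mathscr S_\lambda(J)$. More precisely, there are $\nu\in\mathscr S_\lambda(J)\setminus\mathscr G(J)$ and $s<\infty$ such that $\nu(\sigma_x\neq\omega_x)\leq\eta$ for all $x=(m,n)$ with $m+n\geq s$.
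\item There is a local function $W$ such that $\mu[W]\geq0$ for all $\mu\in\mathscr G(J)$, whereas $\mathbb E_\omega[W(\sigma(t))]\leq-1$ for all $t\geq0$.
\end{enumerate}
\end{theorem}

Thus $\lambda=1$ is the only value for which the stationary and Gibbs measures coincide for all balanced couplings.

Although $\sup J/\inf J\to1$ as $\beta\to\infty$, inhomogeneity is essential to our construction. The example belongs to the setting of \cite{HS,JK}, apart from reversibility. It does not settle the following more restrictive question.

\begin{question}
Can a \emph{translation-invariant} finite-range spin system on $\Z^2$ with positive rates preserve a Gibbs measure and have a stationary measure that is not Gibbs?
\end{question}

\section{Related literature}\label{sec:literature}

\subsection{The free energy method}
Holley \cite{Holley} showed that translation-invariant stationary measures of stochastic Ising models are Gibbs. K\"unsch \cite{Kuensch} replaced reversibility by the existence of one stationary Gibbs measure; see \cite{JKu} for more general dynamics. Without translation invariance, the basic result is \cite{HS}. It was extended in \cite{JK} to general finite spin spaces and to time-periodic orbits, again for reversible systems in dimensions one and two.

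When neither symmetry is assumed, the closest positive results that we know concern product measures. Ram\'irez \cite{Ramirez} proved that a stationary product measure is the only stationary measure in dimensions one and two. Marcovici and Taati \cite{MT} recently obtained exponential ergodicity in every dimension. They state their theorems and their Question~1 for translation-invariant rules, and note that the theorems extend to inhomogeneous ones. Theorem~\ref{thm:main} answers the inhomogeneous version of that question negatively.

\subsection{Earlier counterexamples}
Lammers and Toninelli \cite{LT} found non-Gibbs stationary measures for Glauber dynamics on a tree with non-uniform couplings. Carinci, Giardin\`a and Presutti \cite{CGP} constructed stationary states with a current for Ginzburg--Landau dynamics in special domains of dimension at least three. Both works use geometries in which the Holley--Stroock argument is unavailable. Our example is on $\Z^2$, and its reversible counterpart is covered by \cite{HS}.

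\subsection{Directed Ising models and Toom's rule}
For constant couplings, the case $\lambda=0$ of \eqref{eq:rates} is an example of K\"unsch \cite{Kuensch}, and the partially asymmetric rates are studied in \cite{GB,GP}. The cancellation behind Theorem~\ref{thm:stationary} is an inhomogeneous version of theirs. Godr\`eche and Luck \cite{GL} studied K\"unsch's dynamics as a north-east-centre model with phase coexistence of the kind found by Toom \cite{Toom}. We use Toom's stability theorem, together with the description of eroders by linear forms that is explained in \cite{SST}.

\subsection{Solitons}
Our solution of \eqref{eq:vertex}--\eqref{eq:face} uses standard tools from integrable systems. These are the bilinear equation of Hirota and Miwa \cite{Hirota,Miwa} and its determinant solutions \cite{OHTI}. The piecewise linear asymptotics in Section~\ref{sec:solitons} are an instance of ultradiscretisation \cite{TTMS}.

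\section{Roadmap for the proofs}\label{sec:roadmap}

Theorem~\ref{thm:stationary} is proved in Section~\ref{sec:stationarity}. The failure of detailed balance at $x$ turns out to be the divergence of a local current, and recurrence of $\Z^2$ makes the resulting boundary term vanish under any Gibbs measure.

For Theorem~\ref{thm:main}, partition the half-plane $\HH=\{m+n\geq100\}$ into three \emph{sectors},
\[
D_2=\HH\cap\{m<3n\},\quad D_3=\HH\cap\{3n\leq m<4n\},\quad D_4=\HH\cap\{m\geq4n\}.
\]
The first step is to find balanced couplings that are weak precisely between the sectors.

\begin{prop}[Two weak lines]\label{prop:couplings}
For all large $\beta$ there are balanced couplings with $|J_{xy}-\beta|\leq C\log\beta$, and a number $\kappa\in[\e^{-4\beta},1]$, such that for neighbours $x,y\in\HH$,
\begin{equation}\label{eq:gap}
\begin{aligned}
\e^{-4J_{xy}}&\geq\kappa&&\text{if $x,y$ lie in different sectors,}\\
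\e^{-4J_{xy}}&\leq\kappa\beta^{-12}&&\text{if $x,y$ lie in the same sector.}
\end{aligned}
\end{equation}
\end{prop}

For $\lambda<1$, a droplet of wrong spins is eroded from its north-eastern side. The weak edges allow this erosion to continue along the boundary of a sector, whatever the spins outside may be.

\begin{prop}[Each sector remembers its sign]\label{prop:stability}
Let $\lambda\in[0,1)$ and $\eta>0$, and let $\beta$ be sufficiently large. Suppose that $\inf J\geq\beta/2$ and that \eqref{eq:gap} holds for some $\kappa\in[\e^{-4\beta},1]$. Then there is $s<\infty$ such that, for every sector $D$ and every $\omega'\in\Omega$ that is constant on $D$,
\[
\PP_{\omega'}\big(\sigma_x(t)\neq\omega'_x\big)\leq\eta
\quad\text{for all $t\geq0$ and all $x\in D$ with $m+n\geq s$.}
\]
\end{prop}

In equilibrium, on the other hand, it is cheaper to cut across the wedge than to follow both of its sides.

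\begin{prop}[The wedge is not Gibbs]\label{prop:wedge}
Suppose that $\sup J\leq2\inf J$, and let $s<\infty$. There is a local function $W$ such that $\mu[W]\geq0$ for all $\mu\in\mathscr G(J)$, and $\nu[W]\leq-1$ for every probability measure $\nu$ that satisfies $\nu(\sigma_x\neq\omega_x)\leq1/8$ whenever $m+n\geq s$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the couplings of Proposition~\ref{prop:couplings}. For large $\beta$ they satisfy the hypotheses of the other two propositions. The configuration $\omega$ is constant on each sector. Hence, under $\PP_\omega$, the law of $\sigma(t)$ belongs for all $t$ to the compact convex set
\[
\{\nu:\ \nu(\sigma_x\neq\omega_x)\leq\eta\text{ whenever }m+n\geq s\}.
\]
Proposition~\ref{prop:wedge} gives item ii and shows that this set contains no Gibbs measure. Any limit point of the time averages of these laws lies in the set and is stationary \cite[Proposition I.1.8]{Liggett}. Together with Theorem~\ref{thm:stationary}, this gives item i.
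\end{proof}

\subsection*{Notation}
We call $x+e_1,x+e_2$ the \emph{parents} of $x$, and $x-e_1,x-e_2$ its \emph{children}. The two products in \eqref{eq:rates} are denoted by $c_x$ and $c_x^*$, so that $c_x^\lambda=c_x+\lambda c_x^*$. We write $f\asymp g$ if $f/g$ lies between two positive absolute constants.

\section{Stationarity of the Gibbs measures}\label{sec:stationarity}

\begin{proof}[Proof of Theorem~\ref{thm:stationary}]
Fix $\mu\in\mathscr G(J)$. We have $1-\gamma_{xy}\sigma_x\sigma_y=\e^{-2J_{xy}\sigma_x\sigma_y}/\cosh 2J_{xy}$. Therefore \eqref{eq:vertex} gives
\[
c_x(\sigma^x)\,\e^{-2W_{\{x\}}(\sigma)}=c_x^*(\sigma).
\]
By \eqref{eq:dlr}, we get $\mu[c_xf(\sigma^x)]=\mu[c_x^*f]$ for local $f$. Replacing $f$ by $f(\sigma^x)$ gives the same identity with $c_x$ and $c_x^*$ exchanged. The sum of the two identities is detailed balance for $\lambda=1$. With $g_x:=c_x^*-c_x$, they also give
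\begin{equation}\label{eq:adjoint}
\mu[L_\lambda f]=(1-\lambda)\sum_x\mu[fg_x],
\end{equation}
and
\begin{equation}\label{eq:centred}
\mu[fg_x]=0\quad\text{if $f$ does not depend on $\sigma_x$.}
\end{equation}

Put $e_3=e_1+e_2$ and define
\[
j_i(x)=\gamma_i(x)\sigma_x\sigma_{x+e_i}\quad(i=1,2),\qquad
j_3(x)=-\gamma_1(x)\gamma_2(x)\sigma_{x+e_1}\sigma_{x+e_2}.
\]
Then $4c_x=1-\sum_{i=1}^3j_i(x)$. By \eqref{eq:face} at $x-e_3$, we also have $4c_x^*=1-\sum_{i=1}^3j_i(x-e_i)$. Hence
\begin{equation}\label{eq:divergence}
4g_x=\sum_{i=1}^3\big(j_i(x)-j_i(x-e_i)\big).
\end{equation}

The kernel $\Gamma(x,y)=\mu[g_xg_y]$ is symmetric and satisfies $|\Gamma|\leq1$. By \eqref{eq:centred}, it vanishes unless $x=y$ or $x\sim y$. By \eqref{eq:divergence}, the sum of $g_y$ over a large box centred at $x$ does not depend on $\sigma_x$. So \eqref{eq:centred} also gives $\sum_y\Gamma(x,y)=0$. For finitely supported $\chi:\Z^2\to\R$ it follows that
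\begin{align*}
\mu\Big[\Big(\sum_x\chi(x)g_x\Big)^2\Big]
&=-\sum_{\{x,y\}:\,x\sim y}\Gamma(x,y)\big(\chi(x)-\chi(y)\big)^2\\
&\leq\sum_{\{x,y\}:\,x\sim y}\big(\chi(x)-\chi(y)\big)^2=:\mathcal E(\chi).
\end{align*}

We finish with a cut-off of Mermin--Wagner type. Let $f$ depend only on the spins in a finite set $\Lambda$, and let $\chi=1$ on $\Lambda$. By \eqref{eq:adjoint} and \eqref{eq:centred},
\[
|\mu[L_\lambda f]|\leq\Big|\mu\Big[f\sum_x\chi(x)g_x\Big]\Big|\leq\|f\|_\infty\,\mathcal E(\chi)^{1/2}.
\]
The infimum of $\mathcal E(\chi)$ over such $\chi$ is zero, because $\Z^2$ is recurrent. Thus $\mu[L_\lambda f]=0$ for all local $f$, and $\mu$ is stationary.
\end{proof}

\section{Balanced couplings from two solitons}\label{sec:solitons}

This section proves Proposition~\ref{prop:couplings}. Throughout, $\beta$ is large and
\[
M=\beta^{84},\qquad \delta=\e^{-4\beta},\qquad a=\frac{\delta}{1+\delta},\qquad b=\frac{M^2\delta}{1+M^2\delta}.
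\]

\subsection{The bilinear identity}

For $r\in\{3,4\}$, let $X_r>1$ be the solution of
\[
\frac{X_r^{r/2}-X_r^{-r/2}}{X_r^{1/2}-X_r^{-1/2}}=M,
\]
and put
\[
p_r=\frac{X_r^r-1}{X_r^{r+1}-1},\qquad q_r=X_rp_r.
\]
Direct calculation gives
\begin{equation}\label{eq:nodes}
\frac{q_r}{p_r}=X_r,\qquad \frac{1-q_r}{1-p_r}=X_r^{-r},\qquad \frac{p_r}{1-p_r}\cdot\frac{q_r}{1-q_r}=M^2 .
\end{equation}
As $\beta\to\infty$ we have $X_r^{r-1}\sim M^2$, that is, $X_3\sim M$ and $X_4\sim M^{2/3}$. Moreover, $p_r\sim X_r^{-1}$ and $1-q_r\sim X_r^{-r}$. In particular,
\[
2b<p_3<p_4<q_4<q_3<1-a .
\]
We call $p_3,p_4,q_4,q_3$ the \emph{nodes}. In terms of $z=\zeta/(1-\zeta)$,
\[
Q(\zeta):=\frac{(\zeta-b)(1-a-\zeta)}{\zeta(1-\zeta)}=(1-a)(1-b)(1-\delta z)(1-\delta M^2/z).
\]
This expression is invariant under $z\mapsto M^2/z$. So \eqref{eq:nodes} yields
\begin{equation}\label{eq:reduction}
Q(p_r)=Q(q_r)>0,\qquad r=3,4.
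\end{equation}

For a real function $w$ on the nodes, define
\[
\tau[w]=\sum_{\zeta\in\{p_3,q_3\}}\ \sum_{\zeta'\in\{p_4,q_4\}}|\zeta-\zeta'|\,w(\zeta)w(\zeta').
\]
Note that $\tau[-w]=\tau[w]$. Inside the brackets, $\zeta$ will denote the identity function and $\bar\zeta=1-\zeta$.

\begin{lemma}[Hirota--Miwa identity]\label{lem:hirota}
For every $w$ and every $u\in\R$,
\[
\tau[\zeta\bar\zeta w]\,\tau[(\zeta-u)w]
=u\,\tau[\bar\zeta w]\,\tau[\zeta(\zeta-u)w]+(1-u)\,\tau[\zeta w]\,\tau[\bar\zeta(\zeta-u)w].
\]
\end{lemma}

\begin{proof}
For a function $f$ on the nodes, let
\[
V(f)=\big((fw)(q_3)-(fw)(p_3),\ (fw)(q_4)+(fw)(p_4)\big)\in\R^2,
\]
and write $[f,g]=\det(V(f),V(g))$. The sign of $\zeta-\zeta'$ in the definition of $\tau$ is positive for $\zeta=q_3$ and negative for $\zeta=p_3$. Therefore
\[
[(\zeta-u)f,f]=\tau[fw],\qquad [(\zeta-u)f,(\zeta-u')f]=(u-u')\,\tau[fw].
\]
Insert $f_0=\zeta(\zeta-1)(\zeta-u)$, $f_1=(\zeta-1)(\zeta-u)$, $f_2=\zeta(\zeta-u)$ and $f_3=\zeta(\zeta-1)$ into the Pl\"ucker relation
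\[
[f_0,f_1][f_2,f_3]+[f_0,f_2][f_3,f_1]+[f_0,f_3][f_1,f_2]=0 .
\]
Here $[f_0,f_i]=\tau[f_iw]$. The three remaining brackets are, in order, $(u-1)\tau[\zeta w]$, $-u\,\tau[\bar\zeta w]$ and $\tau[(\zeta-u)w]$. This is the claim.
\end{proof}

\subsection{Definition of the couplings}

For $x=(m,n)$ let $w_x(\zeta)=\alpha(\zeta)\zeta^m(1-\zeta)^n$, where
\[
\alpha(p_3)=\alpha(p_4)=1,\qquad \alpha(q_3)=X_3^{1/2}\,\frac{p_4-p_3}{q_3-p_4},\qquad \alpha(q_4)=X_4^{1/2}\,\frac{q_3-p_4}{q_3-q_4}.
\]
The functions $F(x)=\tau[w_x]$ and $G(x)=\tau[(\zeta-b)w_x]$ are strictly positive. They satisfy
\begin{align}
F(x)G(x)&=a\,F(x+e_2)G(x-e_2)+(1-a)F(x+e_1)G(x-e_1),\label{eq:bil1}\\
F(x+e_2)G(x-e_1)&=b\,F(x-e_1+e_2)G(x)+(1-b)F(x)G(x-e_1+e_2).\label{eq:bil2}
\end{align}
Indeed, \eqref{eq:bil2} is Lemma~\ref{lem:hirota} with $u=b$ and $w=w_{x-e_1}$. For \eqref{eq:bil1}, take $u=1-a$ and $w=(\zeta-b)w_{x-e_1-e_2}$, so that $(\zeta-u)w=-Qw_x$. By \eqref{eq:reduction} we have $\tau[Qf]=Q(p_3)Q(p_4)\tau[f]$ for every $f$, and this positive constant cancels.

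Now set
\begin{equation}\label{eq:y}
y_1(x)=a\,\frac{F(x+e_2)G(x-e_2)}{F(x)G(x)},\qquad
y_2(x)=b\,\frac{F(x-e_1+e_2)G(x)}{F(x+e_2)G(x-e_1)}.
\end{equation}
By \eqref{eq:bil1} and \eqref{eq:bil2},
\begin{align*}
1-y_1(x)&=(1-a)\frac{F(x+e_1)G(x-e_1)}{F(x)G(x)},\\
1-y_2(x)&=(1-b)\frac{F(x)G(x-e_1+e_2)}{F(x+e_2)G(x-e_1)}.
\end{align*}
Hence $0<y_i(x)<1$, and we may define $J_i(x)>0$ by $\cosh 2J_i(x)=y_i(x)^{-1/2}$. Then $\gamma_i^2=1-y_i$ and
\begin{equation}\label{eq:yJ}
y_i(x)/4\leq\e^{-4J_i(x)}\leq y_i(x).
\end{equation}

These couplings are balanced. Identity \eqref{eq:vertex} holds because
\[
y_1(x)y_2(x)=ab\,\frac{F(x-e_1+e_2)G(x-e_2)}{F(x)G(x-e_1)}=y_1(x-e_1)y_2(x-e_2).
\]
Identity \eqref{eq:face} holds because the squares of both of its sides equal
\[
(1-a)(1-b)\,\frac{F(x+e_1)G(x-e_1+e_2)}{F(x+e_2)G(x)}.
\]

\subsection{Locating the weak edges}

\begin{proof}[Proof of Proposition~\ref{prop:couplings}]
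Put $k_r=k_r(x)=m-rn+\frac12$ and $z_r=X_r^{k_r}$. By \eqref{eq:nodes} and the choice of $\alpha$,
\begin{align*}
F(x)&=(p_4-p_3)\,w_x(p_3)w_x(p_4)\,\Phi(z_3,z_4),\\
G(x)&=(p_4-p_3)(p_3-b)(p_4-b)\,w_x(p_3)w_x(p_4)\,\Phi(\theta_3z_3,\theta_4z_4),
\end{align*}
where $\theta_r=(q_r-b)/(p_r-b)\in[X_r,2X_r]$ and
\[
\Phi(z,z')=1+z+Sz'+zz',\qquad S=\frac{(q_4-p_3)(q_3-p_4)}{(p_4-p_3)(q_3-q_4)}\sim M^{10/3}.
\]
The prefactors of $\Phi$ are exponential functions of $x$, and they cancel in \eqref{eq:y}.

The ratio $\Phi(z,z')/((1+z)(1+z'))$ always lies in $[1,S]$. It lies in $[1,2]$ if $z\geq S$ or $z'\leq1/S$. Since $5k_3-4k_4=m+n+\frac12$,
\begin{equation}\label{eq:apart}
m+n\geq90\quad\Longrightarrow\quad k_3\geq10\ \text{ or }\ k_4\leq-10 .
\end{equation}
So for $m+n\geq90$ the ratio lies in $[1,2]$, both for $F$ and for $G$.

Write $k_+=\max(k,0)$. Then $1+z_r\asymp X_r^{(k_r)_+}$ and $1+\theta_rz_r\asymp X_r^{(k_r+1)_+}$. A step $e_1$ raises $k_r$ by $1$, and a step $e_2$ lowers it by $r$. For $x\in\HH$ we obtain
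\begin{equation}\label{eq:tropical}
y_1(x)\asymp a\prod_{r=3,4}X_r^{h_r(k_r)},\qquad y_2(x)\asymp b\prod_{r=3,4}X_r^{v_r(k_r)},
\end{equation}
where
\begin{align*}
h_r(k)&=(k+r+1)_+-(k+1)_+-k_++(k-r)_+,\\
v_r(k)&=(k+1)_+-k_+-(k-r)_++(k-r-1)_+.
\end{align*}
For arbitrary $x\in\Z^2$, the same estimates hold up to an additional factor in $[S^{-2},S^2]$.

The functions $h_r$ and $v_r$ are non-negative, have trapezoidal graphs, and vanish for $|k|\geq r+1$. Consequently $y_i(x)/\delta$ lies between two fixed powers of $M$, uniformly in $x\in\Z^2$. By \eqref{eq:yJ}, this proves $|J_{xy}-\beta|\leq C\log\beta$.

At half-integers $k$, we have:
\begin{itemize}
\item $h_r(k)=r$ if $k=-\frac12$, and $h_r(k)\leq r-\frac12$ otherwise;
\item $v_r(k)=1$ if $0<k<r$, and $v_r(k)\leq\frac12$ otherwise.
\end{itemize}
In both cases the maximum is attained exactly when $k_r$ changes sign along the corresponding edge $\{x,x+e_i\}$. An edge of $\HH$ joins different sectors exactly when $k_3$ or $k_4$ changes sign along it.

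By \eqref{eq:apart}, at most one exponent in each product in \eqref{eq:tropical} is non-zero. Also $aX_r^r\asymp bX_r$. Thus, with absolute constants $c,C>0$,
\[
\e^{-4J_{xy}}\geq c\,bM^{2/3}=c\,b\beta^{56}
\]
on edges between sectors, and
\[
\e^{-4J_{xy}}\leq C\,bM^{1/2}=C\,b\beta^{42}
\]
on edges within a sector. For large $\beta$, the number $\kappa=b\beta^{55}$ lies in $[\e^{-4\beta},1]$ and satisfies \eqref{eq:gap}.
\end{proof}

\section{Stability of the sectors}\label{sec:stability}

We prove Proposition~\ref{prop:stability} by a block comparison with a cellular automaton, using two known results.

\begin{theorem}[Toom {\cite[Theorem 5]{Toom}}; see also {\cite[Section 1.2]{SST}}]\label{thm:toom}
Let $\Psi$ be a monotone, translation-invariant, finite-range map on subsets of $\Z^2$. Suppose that for every finite $\xi$, the iterate $\Psi^j(\xi)$ is empty for all large $j$. Let $\xi_0=\varnothing$ and $\xi_j=\Psi(\xi_{j-1})\cup N_j$, where the events $\{v\in N_j\}$ are independent and have probability $p$. Then $\sup_{v,j}\PP(v\in\xi_j)\to0$ as $p\to0$.
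\end{theorem}

\begin{theorem}[Liggett, Schonmann and Stacey \cite{LSS}]\label{thm:lss}
For every $k<\infty$ and $p>0$ there is $p'>0$ with the following property. Any $k$-dependent random subset of $\Z^3$ that contains each point with probability at most $p'$ is stochastically dominated by Bernoulli site percolation with density $p$.
\end{theorem}

Fix a sector $D=D_r$, where $r\in\{2,3,4\}$. By spin-flip symmetry we may assume that initially all spins in $D$ are plus. Fix $\rho\in(0,1)$ with $\rho^2>\lambda$, and set
\[
\ell=\lceil\beta^2\rceil,\qquad T=\ell^3/\kappa,\qquad I_k=[kT,(k+1)T].
\]
In this section, constants may depend on $\rho$ but not on $\beta$.

\subsection{Blocks}

Consider the linear forms
\[
\varphi_1(x)=rn-m,\qquad \varphi_2(x)=m-(r+1)n,\qquad \varphi_3(x)=m+n .
\]
They satisfy
\begin{equation}\label{eq:polar}
(r+2)\varphi_1+(r+1)\varphi_2+\varphi_3=0 .
\end{equation}
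A step $e_1$ changes $(\varphi_1,\varphi_2)$ by $(-1,1)$, and a step $e_2$ changes it by $(r,-r-1)$. We have
\[
D=\HH\cap\{\varphi_1\leq d_1,\ \varphi_2\leq d_2\},
\]
where $(d_1,d_2)$ equals $(\infty,-1)$, $(0,-1)$ and $(0,\infty)$ for $r=2,3,4$, respectively. Both bounds are finite only for $r=3$, so \eqref{eq:polar} gives
\begin{equation}\label{eq:twowalls}
\varphi_1(x)\geq d_1-u\ \text{ and }\ \varphi_2(x)\geq d_2-u\quad\Longrightarrow\quad\varphi_3(x)\leq9u+4 .
\end{equation}
In particular, no site of $\HH$ comes within $10$ of both bounds.

It follows that every site of $D$ has a parent in $D$. We call it a \emph{wall site} if it has only one. The remaining sites form the set
\[
D'=\HH\cap\{\varphi_1\leq d_1-r,\ \varphi_2\leq d_2-1\},
\]
which will index the blocks. For $v\in D'$, let $\Pi(v)$ be the set of parents of $v$ in $D'$. This set is non-empty, again by \eqref{eq:twowalls}.

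On the square $\ell v+[0,\ell]^2$, the maxima of $\varphi_1$ and $\varphi_2$ are $\ell(\varphi_1(v)+r)$ and $\ell(\varphi_2(v)+1)$. Here and below, squares are intersected with $\Z^2$. For $v\in\HH$ we therefore have
\begin{equation}\label{eq:square}
v\in D'\quad\Longleftrightarrow\quad \ell v+[0,\ell]^2\subseteq D .
\end{equation}
For $v\in D'$ define
\[
B_v=D\cap\big(\ell v+[0,10\ell)^2\big),\qquad Z_v=\ell v+[0,\ell)^2,\qquad
R_v=B_v\setminus\bigcup_{v'\in\Pi(v)}(B_{v'}\setminus Z_{v'}).
\]
We will tolerate minus spins in the corner $Z_v$ of the block $B_v$. The set $R_v$ is the part of $B_v$ about which the parent blocks say nothing. A subset of $B_v$ is a \emph{down-set} if, together with any site, it contains all children of that site in $B_v$.

\begin{lemma}[Geometry of the blocks]\label{lem:geometry}
Let $v\in D'$, and use coordinates $(i,j)$ relative to $\ell v$.
\begin{enumerate}[i.]
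\item Every down-set with at most $\ell$ sites is contained in $Z_v$.
\item A site of $B_v$ with no parent in $B_v$ belongs to $B_{v'}\setminus Z_{v'}$ for every $v'\in\Pi(v)$.
\item The set $R_v$ is a down-set. After possibly exchanging the coordinates, it consists of $2\ell$ columns $\{(i,j):0\leq j<H_i\}$, $0\leq i<2\ell$, where
\[
\ell\leq H_0\leq\dots\leq H_{\ell-1}\leq6\ell,\qquad H_\ell=\dots=H_{2\ell-1}=\ell,
\]
and only the top site of a column can be a wall site.
\end{enumerate}
Moreover, every $x\in D$ with $\varphi_3(x)\geq200\ell$ lies in $B_v\setminus Z_v$ for some $v\in D'$.
\end{lemma}

\begin{proof}
By \eqref{eq:square}, in the quadrant $i,j\geq0$ the bound on $\varphi_2$ holds whenever $i\leq\ell$, and the bound on $\varphi_1$ holds whenever $j\leq\ell$.

\textit{Ad i.:} By this observation, each site of $B_v\setminus\{\ell v\}$ with $i=0$ or $j=0$ has a child in $B_v$. If $i,j>0$, the western child can only violate the bound on $\varphi_1$, and the southern child only that on $\varphi_2$. By \eqref{eq:twowalls} they cannot both do so. Thus a down-set containing $(i,j)$ contains a path of $i+j+1$ sites ending at $\ell v$.

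\textit{Ad ii.:} If $i<\ell$, the eastern parent is in $B_v$. If $j<\ell$, the northern parent is. So the site in question has $i,j\geq\ell$, which gives the claim.

\textit{Ad iii.:} By \eqref{eq:square}, a corner $Z_{v'}$ with $v'\in D'$ contains no wall sites. There are three cases.
\begin{itemize}
\item If $v$ has both parents in $D'$, then $R_v=Z_v\cup Z_{v+e_1}\cup Z_{v+e_2}$.
\item If $v+e_2\notin D'$, then $R_v=(B_v\cap\{i<\ell\})\cup Z_{v+e_1}$. In this case $d_1=0$ and $\varphi_1(v)\geq1-2r$. Column $i<\ell$ is given by $0\leq rj\leq i-\ell\varphi_1(v)$. Its height is non-decreasing in $i$ and at most $2\ell$. All its sites have their eastern parent in $D$.
\item If $v+e_1\notin D'$, then $R_v=(B_v\cap\{j<\ell\})\cup Z_{v+e_2}$. In this case $r\leq3$ and $\varphi_2(v)=-2$. Row $j<\ell$ is given by $0\leq i<2\ell+(r+1)j$. Its length is increasing in $j$ and at most $6\ell$. All its sites have their northern parent in $D$.
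\end{itemize}
Item iii follows in each case.

For the last assertion, \eqref{eq:twowalls} shows that $\varphi_2(x)\leq d_2-16\ell$ or $\varphi_1(x)\leq d_1-16\ell$. In the first case, choose $v$ with $x-\ell v\in[0,\ell)\times[2\ell,3\ell)$. Every $y\in\ell v+[0,\ell]^2$ then satisfies $\varphi_1(y-x)\leq0$ and $\varphi_2(y-x)\leq16\ell$. In the second case, choose $v$ with $x-\ell v\in[6\ell,7\ell)\times[0,\ell)$. Then $\varphi_2(y-x)\leq0$ and $\varphi_1(y-x)\leq16\ell$. In both cases $v\in\HH$, so $v\in D'$ by \eqref{eq:square}.
\end{proof}

\subsection{The corner chain}

Attach to each site two independent Poisson processes of unit intensity on $\R\times[0,2]$, whose points we call up-marks and down-marks. At an up-mark $(t,u)$ with $t>0$, a minus spin at $x$ flips if $u\leq c_x^\lambda(\sigma(t-))$. Down-marks act in the same way on plus spins. This constructs the process. For $x\in D$ we single out three kinds of marks:
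\begin{itemize}
\item a \emph{healing mark} is an up-mark with $u\leq\rho\kappa$ if $x$ is a wall site, and with $u\leq\rho$ otherwise;
\item a \emph{backward mark} is a down-mark with $u\leq\rho^2$;
\item a \emph{noise mark} is a down-mark with $u\leq2\kappa\beta^{-12}$.
\end{itemize}

A factor in \eqref{eq:rates} equals $(1+\gamma_{xy})/2$ if $\sigma_x\neq\sigma_y$, and $\e^{-4J_{xy}}(1+\gamma_{xy})/2$ if $\sigma_x=\sigma_y$. For large $\beta$ we have $\sqrt\rho\leq(1+\gamma_{xy})/2\leq1$ and $\lambda+\kappa\beta^{-12}\leq\rho^2$. So \eqref{eq:gap} gives the following rules for $x\in D$.
\begin{enumerate}[(R1)]
\item If all parents of $x$ in $D$ are plus, then $x$ is plus after a healing mark.
\item If some parent of $x$ in $D$ is plus, then $x$ can flip to minus only at a backward mark.
\item If some parent and some child of $x$ in $D$ are plus, then $x$ can flip to minus only at a noise mark.
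\end{enumerate}

The \emph{corner chain} of $v\in D'$ is a Markov chain on down-sets $P\subseteq R_v$. A healing mark at $x\in P$ removes $x$, and a backward mark at $x\in R_v\setminus P$ adds $x$, in both cases provided that the result is a down-set. Without wall sites this is the usual Young diagram picture of the asymmetric exclusion process. The chain preserves inclusion between copies driven by the same marks, and ignoring healing marks can only enlarge it.

Let $P_{v,k}(t)$ be the corner chain started from $R_v$ at time $(k-1)T$. We call a pair $(v,k)\in D'\times\Z$ a \emph{cell}. The cell is \emph{faulty} if $B_v$ receives a noise mark during $I_{k-1}\cup I_k$, or if $|P_{v,k}(t)|\geq\ell$ for some $t\in I_k$. This event depends only on the marks in $B_v$ during $I_{k-1}\cup I_k$.

\begin{lemma}\label{lem:faults}
The probability that a cell is faulty tends to zero as $\beta\to\infty$, uniformly over cells.
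\end{lemma}

\begin{proof}
Since $|B_v|\leq100\ell^2$, the expected number of noise marks in question is at most $400\ell^5\beta^{-12}$. This tends to zero.

Use the coordinates of Lemma~\ref{lem:geometry}.iii. List the sites $x_1,x_2,\dots$ of $R_v$ column by column from right to left, and from top to bottom within each column. Put $A_j=\{x_1,\dots,x_j\}$, so that $R_v\setminus A_j$ is a down-set.

Consider the chain that ignores healing marks outside $A_j$, on the down-sets of the form $(R_v\setminus A_j)\cup P$ with $P\subseteq A_j$. It is irreducible and reversible, with stationary law
\[
\pi_j(P)=\pi_j(\varnothing)\,\rho^{|P|}\kappa^{-\mathrm w(P)},
\]
where $\mathrm w(P)$ is the number of wall sites in $P$.

All columns of $A_j$ except the leftmost one are complete columns of $R_v$. If $P$ contains a wall site of a complete column, it contains the whole column. Hence $\mathrm w(P)\leq1+|P|/\ell$. For large $\beta$ we have $\kappa\geq\e^{-4\beta}\geq\rho^{\ell/2}$, and so
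\[
\rho^{|P|}\kappa^{-\mathrm w(P)}\leq\kappa^{-1}\rho^{|P|/2}.
\]
To the right of the leftmost column of $A_j$, the set $P$ consists of a run of full columns followed by columns of non-increasing heights. So at most $(h+1)^2\mathrm p(h)$ states have $|P|=h$, where $\mathrm p(h)\leq\e^{C\sqrt h}$ is the number of partitions of $h$. Summing over $h$ gives
\begin{equation}\label{eq:pi}
\pi_j(\varnothing)^{-1}\leq C\kappa^{-1},\qquad \pi_j(|P|\geq\ell)\leq C\kappa^{-1}\rho^{\ell/4}.
\end{equation}

This chain jumps from $\varnothing$ to $\{x_j\}$ at rate $\rho^2$. By Kac's return time formula, its mean hitting time of $\varnothing$ from $\{x_j\}$ is at most $(\rho^2\pi_j(\varnothing))^{-1}\leq C/\kappa$. By monotonicity, once the corner chain is disjoint from $A_{j-1}$, it becomes disjoint from $A_j$ within mean time $C/\kappa$. Summing over $j$, the corner chain reaches $\varnothing$ from $R_v$ within mean time $C\ell^2/\kappa$. Thus $P_{v,k}$ visits $\varnothing$ during $I_{k-1}$, except with probability at most $C/\ell$.

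After such a visit, $P_{v,k}$ is contained in a stationary copy of the corner chain driven by the same marks. That copy jumps at rate at most $|R_v|$. By \eqref{eq:pi} with $j=|R_v|$, the probability that it has at least $\ell$ sites at some time in $I_k$ is at most
\[
(1+|R_v|T)\,C\kappa^{-1}\rho^{\ell/4}\leq C\ell^5\e^{8\beta}\rho^{\ell/4}.
\]
This tends to zero because $\ell\geq\beta^2$.
\end{proof}

\subsection{How errors propagate}

Fix a large integer $N$ and suppress all flips at sites with $\varphi_3>N$. The frozen spins in $D$ are plus, so (R1)--(R3) remain valid. We will obtain bounds that do not depend on $N$.

A cell $(v,k)$ with $k\geq0$ is \emph{good} if, for all $t\in I_k$, every minus site of $B_v$ lies in $P_{v,k}(t)\cap Z_v$. Cells with $k<0$ are good by convention. All other cells are \emph{bad}.

\begin{lemma}\label{lem:recursion}
If $(v,k)$ is bad and not faulty, then at least one of the following holds.
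\begin{enumerate}[(a)]
\item The cell $(v',k)$ is bad for every $v'\in\Pi(v)$.
\item The cell $(v,k-1)$ is bad, and $(v',k-1)$ is bad for some $v'\in\Pi(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $P=P_{v,k}$, and consider the property
\begin{equation}\label{eq:inclusion}
\text{every minus site of $B_v$ at time $t$ belongs to $P(t)$.}
\end{equation}
We claim that \eqref{eq:inclusion} is preserved on any time interval throughout which these three conditions hold:
\begin{itemize}
\item $B_v$ receives no noise mark;
\item $B_{v'}\setminus Z_{v'}$ is plus for some $v'\in\Pi(v)$;
\item $B_v\setminus R_v$ is plus on the whole interval, or $|P|<\ell$ on the whole interval.
\end{itemize}

Suppose first that a healing mark removes $x$ from $P$. Then no parent of $x$ is in $P$. The parents of $x$ in $D$ lie in $B_v$ by Lemma~\ref{lem:geometry}.iii, so they are plus. By (R1), $x$ is plus after the mark.

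Suppose next that $x\in B_v\setminus P$ flips to minus. By Lemma~\ref{lem:geometry}.ii and the second condition, $x$ has a parent in $B_v$. That parent is not in the down-set $P$, so it is plus. By (R2), the flip occurs at a backward mark. By (R3), all children of $x$ in $B_v$ are minus, and hence they lie in $P$. So $P\cup\{x\}$ is a down-set. The third condition and Lemma~\ref{lem:geometry}.i give $x\in R_v$. Therefore the same mark adds $x$ to $P$. This proves the claim.

Now assume that $(v,k)$ is not faulty, that $k\geq0$, and that both (a) and (b) fail. We first check \eqref{eq:inclusion} at time $kT$. It is trivial if $k=0$. If $k\geq1$ and $(v,k-1)$ is good, it follows from $P_{v,k-1}(kT)\subseteq P_{v,k}(kT)$. Otherwise, since (b) fails, $(v',k-1)$ is good for every $v'\in\Pi(v)$. Then $B_v\setminus R_v$ is plus throughout $I_{k-1}$. Since $P((k-1)T)=R_v$, property \eqref{eq:inclusion} holds at time $(k-1)T$, and the claim carries it to time $kT$.

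Since (a) fails, $(v',k)$ is good for some $v'\in\Pi(v)$. Since $(v,k)$ is not faulty, $|P|<\ell$ on $I_k$. The claim therefore gives \eqref{eq:inclusion} throughout $I_k$, and $P\subseteq Z_v$ there by Lemma~\ref{lem:geometry}.i. So $(v,k)$ is good.
\end{proof}

\subsection{Comparison with an eroder}

Alternative (a) lets an error travel arbitrarily far within one interval $I_k$. It can only travel towards the south-west, so we recover a finite-range rule by tilting the time axis.

\begin{proof}[Proof of Proposition~\ref{prop:stability}]
Fix a cell $(v_0,k_0)$. Define the \emph{level} of a cell $(v,k)$ to be $k-k_0-\varphi_3(v-v_0)$. Put $K=101$. Let $\xi_j$ be the set of $v\in D'$ for which some bad cell $(v,k)$ has level $jK$ or $jK+1$. Bad cells have $k\geq0$ and $\ell\varphi_3(v)\leq N$. Hence $\xi_j=\varnothing$ for all sufficiently negative $j$.

Starting from a bad cell, we use Lemma~\ref{lem:recursion} to build three paths of bad cells, each of which can be continued until it meets a faulty cell. If (a) holds at the current cell $(v,k)$, the path moves to $(v',k)$ with $v'\in\Pi(v)$. Path 1 takes $v'=v+e_2$ whenever possible, path 2 takes $v'=v+e_1$ whenever possible, and path 3 takes either. If only (b) holds, paths 1 and 2 move to $(v,k-1)$, and path 3 moves to a bad cell $(v',k-1)$ with $v'\in\Pi(v)$. Each step lowers the level by $1$ or $2$.

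Along path 1, the form $\varphi_1$ decreases only by one unit at a time, and only from values above $d_1-2r$. It starts at a value at most $d_1-r$, so it never falls more than $r$ below its initial value. Along path 2, the form $\varphi_2$ decreases only from its largest possible value $d_2-1$, and then by $r+1$. So it never falls more than $r+1$ below its initial value. Along path 3, the form $\varphi_3$ increases by one at each step.

Start the three paths at a bad cell of level $jK$ or $jK+1$. Stop each of them when its level first becomes $(j-1)K$ or $(j-1)K+1$. If no faulty cell is met, this takes between $50$ and $K$ steps. Let $U=\{z\in\Z_{\geq0}^2:\varphi_3(z)\leq K\}$. The spatial displacements of the three paths then lie in
\[
U_1=U\cap\{\varphi_1\geq-r\},\quad U_2=U\cap\{\varphi_2\geq-r-1\},\quad U_3=U\cap\{\varphi_3\geq50\},
\]
respectively. Define
\[
\Psi(\xi)=\{v\in\Z^2:\ (v+U_i)\cap\xi\neq\varnothing\text{ for }i=1,2,3\}.
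\]
Let $N_j$ be the set of $v\in\Z^2$ for which there is a faulty cell $(v',k)$ with $v'\in v+U$ and level in $[(j-1)K,jK+1]$. We have shown that
\begin{equation}\label{eq:comparison}
\xi_j\subseteq\Psi(\xi_{j-1})\cup N_j .
\end{equation}

For a finite non-empty set $\xi$, the number
\[
(r+2)\max_\xi\varphi_1+(r+1)\max_\xi\varphi_2+\max_\xi\varphi_3
\]
is non-negative by \eqref{eq:polar}. If $\Psi(\xi)$ is non-empty, then applying $\Psi$ lowers this number by at least $50-r(r+2)-(r+1)^2\geq1$. So $\Psi$ satisfies the hypothesis of Theorem~\ref{thm:toom}. Note that $\Psi$ does not depend on $\beta$.

The random set $\{(v,j):v\in N_j\}$ is finitely dependent, with a range that does not depend on $\beta$. By Lemma~\ref{lem:faults}, it contains each point with probability tending uniformly to zero. Theorems~\ref{thm:lss} and~\ref{thm:toom}, together with \eqref{eq:comparison} and the monotonicity of $\Psi$, now give
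\[
\PP\big((v_0,k_0)\text{ is bad}\big)\leq\PP(v_0\in\xi_0)\leq\eta
\]
for all $\beta\geq\beta_0(\lambda,\eta)$, uniformly in $(v_0,k_0)$ and $N$.

Finally, let $t\geq0$, and let $x\in D$ satisfy $\varphi_3(x)\geq s:=200\ell$. By Lemma~\ref{lem:geometry}, we can choose the cell so that $x\in B_{v_0}\setminus Z_{v_0}$ and $t\in I_{k_0}$. If $\sigma_x(t)=-1$, then this cell is bad. This proves the required bound for the process frozen above $N$. In the graphical construction, $\sigma_x(t)$ almost surely depends on the marks at only finitely many sites. Letting $N\to\infty$ completes the proof.
\end{proof}

\section{The wedge is not Gibbs}\label{sec:wedge}

\begin{proof}[Proof of Proposition~\ref{prop:wedge}]
For $\mu\in\mathscr G(J)$ and finite $\Lambda$, identity \eqref{eq:dlr} with $f=1$ and Jensen's inequality give
\[
1=\mu\big[\e^{-2W_\Lambda}\big]\geq\e^{-2\mu[W_\Lambda]}.
\]
Thus $\mu[W_\Lambda]\geq0$.

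We may assume that $s\geq100$ is an integer. For $N>s$, take the finite set
\[
\Lambda=\{(m,n):\ 1\leq n\leq N,\ 3n\leq m<4n\}.
\]
Each row $n$ with $s\leq n\leq N$ is joined by exactly nine edges to sites where $\omega=+1$. One of them points west, one east, three north and four south. For $\nu$ as in the statement, each of these edges satisfies
\[
\nu[\sigma_x\sigma_y]\leq-1+2\big(\tfrac18+\tfrac18\big)=-\tfrac12 .
\]
The other boundary edges of $\Lambda$ consist of at most $N$ edges leaving the top row and at most $4s^2$ edges leaving the rows $n<s$. Since $\sup J\leq2\inf J$, we get
\[
\nu[W_\Lambda]\leq\Big(-\tfrac92(N-s)+2(N+4s^2)\Big)\inf J .
\]
The right-hand side is at most $-1$ for large $N$, and then $W=W_\Lambda$ has both required properties.
\end{proof}

\end{document}
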